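\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[A sharp threshold for infinitely many positive solutions]{A sharp threshold for infinitely many positive solutions of weakly repulsive nonlinear Schr\"odinger systems in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all positive decaying solutions of
\[
-\Delta u_1+\lambda_1u_1=\mu_1u_1^3+\beta u_1u_2^2,\qquad
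-\Delta u_2+\lambda_2u_2=\mu_2u_2^3+\beta u_1^2u_2\qquad\text{in }\R^N,
\]
where $N=2,3$, $0<\lambda_1<\lambda_2$, $\mu_j>0$, and $\beta<0$ is small and fixed. We prove that the energies of these solutions are unbounded if and only if $\lambda_2>4\lambda_1$. Above this threshold there are infinitely many nonradial positive solutions, although the system has no potential. At or below it, $u_1$ has one spike and $u_2$ has at most $5$ spikes if $N=2$ and at most $12$ if $N=3$. In the plane we then find every positive solution: up to rigid motions there are exactly two, three, four or five of them, according to the value of $\lambda_2/\lambda_1$. No symmetry and no energy bound is assumed. The existence result extends to any number of species with mixed couplings.

\medskip\noindent{\bf Keywords:} nonlinear Schr\"odinger systems, positive solutions, exact multiplicity, gradient estimate, reduction method.

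\medskip\noindent{\bf AMS Subject Classification:} 35B09; 35B40; 35J47; 35Q55.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Backgrounds}
Standing waves of a condensate with $d\ge2$ species are described by
\begin{equation}\label{multi}
\left\{\begin{aligned}
&-\Delta u_j+V_j(x)u_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{i,j}u_i^2u_j\quad\text{in }\R^N,\\
&u_j>0,\qquad u_j(x)\to0\ \text{ as }|x|\to\infty,\qquad j=1,\dots,d,
\end{aligned}\right.
\end{equation}
where $N=2,3$, $\mu_j>0$ and $\beta_{i,j}=\beta_{j,i}$. A positive coupling is attractive and a negative one is repulsive. A basic question is when \eqref{multi} has infinitely many solutions.

Suppose first that $V_j=\lambda_j+\delta_j|x|^{-\nu_j}+\cdots$ at infinity. For one equation with a radial potential, Wei and Yan \cite{WY10} obtained infinitely many solutions by placing many spikes on a large circle. Peng and Wang \cite{PW13} and Pistoia and Vaira \cite{PV22} carried this construction over to systems with equal frequencies $\lambda_j$. Li, Wei and Wu \cite{LWW} allowed different frequencies under the pinching condition
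\begin{equation}\label{pinch}
\max_j\lambda_j<4\min_j\lambda_j,
\end{equation}
and asked for infinitely many nonradial solutions when \eqref{pinch} fails. For potentials without symmetry see \cite{dWY15,HLWW}. In all these works the tail of the potential holds the spikes in place.

When the potentials are constant, only the coupling can do so. For two species the system is then
\begin{equation}\label{two}
\left\{\begin{aligned}
&-\Delta u_1+\lambda_1u_1=\mu_1u_1^3+\beta u_1u_2^2,\qquad
-\Delta u_2+\lambda_2u_2=\mu_2u_2^3+\beta u_1^2u_2\quad\text{in }\R^N,\\
&u_1,u_2>0,\qquad u_1(x),u_2(x)\to0\ \text{ as }|x|\to\infty.
\end{aligned}\right.
\end{equation}
For $\beta>0$ every solution is radial \cite{BS00}. It is unique up to translations if $\beta$ is small \cite{I09}, and the case $\lambda_1=\lambda_2$ has recently been settled \cite{CLWY}; see \cite{BHW} for more species. For $\beta<0$ the method of moving planes fails, and so does radial symmetry. Wei and Weth \cite{WW07} found infinitely many nonradial solutions when $\lambda_1=\lambda_2$, $\mu_1=\mu_2$ and $\beta\le-\mu_1$. For small $\beta<0$, Lin and Wei \cite{LW06} found planar solutions in which $k$ spikes of $u_2$ form a regular polygon around a spike of $u_1$, provided $\sin(\pi/k)>\sqrt{\lambda_1/\lambda_2}$. This gives finitely many solutions. The a priori bounds of Dancer, Wei and Weth \cite{DWW10} for $\beta>-\sqrt{\mu_1\mu_2}$ concern the $L^\infty$ norm, which in $\R^N$ does not limit the number of spikes. As far as we know, for $\lambda_1\neq\lambda_2$ it has not been decided at any small $\beta<0$ whether \eqref{two} has finitely or infinitely many solutions.

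\subsection{Main Results}
We show that the answer depends on the constant $4$ in \eqref{pinch}. Let $0<\lambda_1<\lambda_2$ and $\gamma=\sqrt{\lambda_2/\lambda_1}$. Let $k_N(\gamma)$ be the largest number of points on the unit sphere of $\R^N$ with mutual distances greater than $2/\gamma$. Thus $k_2(\gamma)$ is the largest $k\geq2$ with $\sin(\pi/k)>1/\gamma$. If $\gamma\le2$, then $k_2(\gamma)\le5$, and $k_3(\gamma)\le12$ by the kissing number theorem \cite{SW53}. A \emph{spike} is a local maximum point.

\begin{theorem}\label{thm1}
Let $N=2,3$, $0<\lambda_1<\lambda_2$ and $\mu_1,\mu_2>0$. There is $\beta_0>0$ such that the following holds for every $\beta\in(-\beta_0,0)$. In every solution of \eqref{two}, $u_1$ has exactly one spike. Moreover:
\begin{enumerate}
\item[$(a)$] If $\lambda_2>4\lambda_1$, then for every $k\ge2$ there is a nonradial solution in which $u_2$ has exactly $k$ spikes. Its $H^1$ norm tends to infinity with $k$.
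\item[$(b)$] If $\lambda_2\le4\lambda_1$, then in every solution $u_2$ has at most $k_N(\gamma)$ spikes, and the set of all solutions is bounded in $H^1\times H^1$.
\item[$(c)$] If $\lambda_2\le4\lambda_1$ and $N=2$, then there are exactly $k_2(\gamma)$ solutions up to rigid motions. One is radial. For each $k=2,\dots,k_2(\gamma)$ there is one in which the spikes of $u_2$ form a regular $k$-gon centred at the spike of $u_1$.
\end{enumerate}
\end{theorem}

A regular $2$-gon is an antipodal pair. The number $\beta_0$ in $(a)$ does not depend on $k$. Part $(c)$ says that under the pinching condition the polygons of \cite{LW06} are the only nonradial solutions in the plane.

\begin{corollary}
For $N=2$ and $-\beta_0<\beta<0$, the number of solutions of \eqref{two} up to rigid motions is
\[
\begin{array}{c|ccccc}
\lambda_2/\lambda_1&(1,\frac43]&(\frac43,2]&(2,2+\frac2{\sqrt5}]&(2+\frac2{\sqrt5},4]&(4,\infty)\\[2pt]\hline
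\text{number}&2&3&4&5&\infty
\end{array}
\]
\end{corollary}

In dimension three the bound $12$ is attained when $\frac{5+\sqrt5}2<\lambda_2/\lambda_1\le4$; see Proposition~\ref{regular}. The construction in $(a)$ needs only one repulsive coupling, so it also answers the question of \cite{LWW} for a class of multi-species systems with constant potentials.

\begin{theorem}\label{thm2}
Let $N=2,3$, $d\ge2$ and $V_j\equiv\lambda_j$, where $0<\lambda_1<\lambda_2\le\dots\le\lambda_d$ and $\lambda_d>4\lambda_1$. Let $\beta_{i,j}=\ve b_{i,j}$, where $b_{1,d}<0$ and the other $b_{i,j}=b_{j,i}$ are arbitrary. Then \eqref{multi} has infinitely many nonradial solutions for every sufficiently small $\ve>0$.
\end{theorem}

\subsection{Further remarks}
The threshold has a simple explanation. Take $\lambda_1=1$. Two spikes of $u_2$ at distance $\ell$ attract each other with a force of about $e^{-\gamma\ell}$. A spike of $u_1$ repels a spike of $u_2$ at distance $\rho$ with a force of about $|\beta|e^{-2\rho}$. Balance requires $\gamma\ell\approx2\rho+|\log|\beta||$. If $\gamma>2$, this allows $\ell<\rho$, and each spike can be held by its inner neighbour along a ray. We obtain chains of any length whose gaps grow geometrically. If $\gamma\le2$, then $\ell>\rho$, and the spikes of $u_2$ compete for directions around $u_1$.

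The main work is to justify this picture for \emph{every} solution. Without an energy bound, local limits as $\beta\to0$ may be arbitrary bounded positive solutions of the scalar equation, for instance periodic ones. We prove that each of them, except the ground state, has a strictly positive Pohozaev density (Lemma~\ref{density}). We then test the system with a deformation which spreads the spikes of $u_1$ apart and lets each of them carry its own satellites rigidly. The forces inside each cluster cancel exactly, and the remaining ones add up to a positive quantity unless there is only one cluster.

Lemma~\ref{gradient} is a gradient estimate in the tradition of Modica \cite{M85}. Its proof uses the comparison with radial models through a pseudo-radial function, as in \cite{ABM}. Viewing spikes as a balanced network of forces is an idea from \cite{AMPW}, and the linear theory for many spikes follows \cite{LNW07}.

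Our results are restricted to weak coupling, and the proofs use $\lambda_1\ne\lambda_2$. For $N=3$ and $\lambda_2\le4\lambda_1$ we bound the energy and the number of spikes, but we do not count the solutions.

\medskip
\noindent{\bf Notations.} Put $\ve=-\beta/(\mu_1\mu_2)$, $u(x)=\sqrt{\mu_1/\lambda_1}\,u_1(x/\sqrt{\lambda_1})$ and $v(x)=\sqrt{\mu_2/\lambda_1}\,u_2(x/\sqrt{\lambda_1})$. Then \eqref{two} becomes
\begin{equation}\label{sys}
-\Delta u+u+\ve\mu_1v^2u=u^3,\qquad-\Delta v+\gamma^2v+\ve\mu_2u^2v=v^3 .
\end{equation}
Throughout, $\ve>0$ is small. The constants $c,C$, those implicit in $\lesssim$ and $\sim$, and the rate in $o(1)$ never depend on the solution or on the number of spikes. We write $\hat y=y/|y|$ and
\[
K_\kappa(r)=(1+r)^{\frac{1-N}2}e^{-\kappa r},\qquad g_\kappa(r)=(1+r)K_\kappa(r)\ge e^{-\kappa r}.
\]
We denote by $w$ the positive radial decaying solution of
\begin{equation}\label{scalar}
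-\Delta z+z=z^3\quad\text{in }\R^N,
\end{equation}
and put $w_\kappa(x)=\kappa w(\kappa x)$. We use the following facts from \cite{GNN,K89}. Every positive decaying solution of \eqref{scalar} is a translate of $w$. We have $w'<0$ for $r>0$, and $w/K_1$ and $-w'/K_1$ tend to the same positive limit at infinity. The bounded kernel of $-\Delta+1-3w^2$ is spanned by the $\partial_lw$. Every radial solution with $z(0)>w(0)$ has a zero.

\section{The limit equation}
Define $Q$ on $(0,w(0)]$ by $Q(w(r))=w'(r)^2$.

\begin{lemma}\label{gradient}
Let $z$ be a bounded positive solution of \eqref{scalar} which is not a translate of $w$. Then $z<w(0)$ and $|\nabla z|^2<Q(z)$ in $\R^N$.
\end{lemma}
\begin{proof}
For $M\ge w(0)$ let $W=W_M$ be the radial solution with $W(0)=M$. If $M>w(0)$, then $W$ has a first zero. Since $\frac12W'^2-\frac12W^2+\frac14W^4$ decreases, $W'<0$ for $r>0$ up to and including that zero. Hence $Q_M(W)=W'^2$ defines a function on $[0,M]$, jointly continuous in $M>w(0)$ and its argument, with $Q_M(0)>0$. Also $Q_M\to Q_{w(0)}=Q$ on $(0,w(0)]$ as $M\downarrow w(0)$.

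\emph{Claim.} If a positive solution $\bar z$ satisfies
\begin{equation}\label{cmp}
\bar z\le M\quad\text{and}\quad|\nabla\bar z|^2\le Q_M(\bar z)\quad\text{in }\R^N,
\end{equation}
and $|\nabla\bar z|^2=Q_M(\bar z)$ at some point $x_0$, then $\bar z$ is a translate of $W_M$. In particular $M=w(0)$.

Write $\bar z=W(s)$, where $s\geq0$ is smaller than the first zero of $W$, if there is one. By \eqref{cmp}, $s$ is $1$-Lipschitz. If $s(x_0)=0$, then $\bar z\ge W(|\cdot-x_0|)$ near $x_0$ with equality at $x_0$, so the two agree near $x_0$ by the strong maximum principle. If $s(x_0)>0$, then $p=1-|\nabla s|^2\ge0$ vanishes at $x_0$, and
\[
\Delta s=\frac{N-1}s+\frac{W''(s)}{W'(s)}\,p .
\]
With $n=\nabla s/|\nabla s|$ we have $D^2s(n,n)=O(|\nabla p|)$ near $x_0$. Bochner's formula gives
\[
-\tfrac12\Delta p=|D^2s|^2+\nabla s\cdot\nabla\Delta s\ge\frac{(\Delta s-D^2s(n,n))^2}{N-1}+\nabla s\cdot\nabla\Delta s\ge-C(p+|\nabla p|).
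\]
So $p\equiv0$ near $x_0$, and equality above forces $D^2s=s^{-1}(I-n\otimes n)$. Thus $D^2(s^2/2)=I$ and $|\nabla s|=1$, which means that $s=|x-\xi|$ for some $\xi$. In both cases the claim follows by unique continuation.

Let $\mathcal I$ be the set of $M>w(0)$ for which $z$ satisfies \eqref{cmp}. It is relatively closed. It contains all large $M$. Indeed, $\nabla z$ is bounded, and $M^{-1}W_M(\cdot/M)$ converges to the radial solution of $-\Delta U=U^3$, which has a simple zero; hence $Q_M\to\infty$ uniformly on $[0,\sup z]$.

The set $\mathcal I$ is also open. Otherwise, for some $M\in\mathcal I$, the closure of the range of $(z,|\nabla z|^2)$ meets the graph of $Q_M$. Then a limit $\bar z$ of translates of $z$ satisfies \eqref{cmp} with equality at a point. Since $Q_M(0)>0$, $\bar z$ is nontrivial and hence positive, against the claim.

So $\mathcal I=(w(0),\infty)$. Letting $M\downarrow w(0)$ gives the weak inequalities, and the claim makes them strict.
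\end{proof}

Let $h(t)=t^2-\frac{4-N}4t^4$. The Nehari and Pohozaev identities give $\int h(w)=0$.

\begin{lemma}\label{density}
There is $\psi\in C^1[0,\infty)$ with $\psi(0)=0$ such that
\[
\cP[z]=h(z)+\psi(z)(z^3-z)-\psi'(z)|\nabla z|^2
\]
vanishes if $z$ is $0$ or a translate of $w$, and is positive everywhere for every other bounded nonnegative solution of \eqref{scalar}.
\end{lemma}
\begin{proof}
Define $\psi(w(r))=A(r)/B(r)$, where
\begin{align*}
A(r)&=\int_r^\infty h(w)s^{N-1}ds=-\int_0^rh(w)s^{N-1}ds,\\
B(r)&=-r^{N-1}w'(r)=\int_r^\infty(w-w^3)s^{N-1}ds=\int_0^r(w^3-w)s^{N-1}ds .
\end{align*}
Then $\operatorname{div}(\psi(w)\nabla w)=h(w)$, that is,
\begin{equation}\label{psi}
\psi'(t)Q(t)=h(t)+\psi(t)(t^3-t).
\end{equation}
The function $\psi$ is smooth up to $t=w(0)$, because $A/B$ and $w$ are smooth functions of $r^2$ and $w''(0)<0$. As $t\to0$ we have $\psi(t)/t\to\frac12$ and $Q(t)/t^2\to1$, so $\psi'(t)\to\frac12$. Extend $\psi$ to a $C^1$ function on $[0,\infty)$.

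The function
\[
\varphi(t)=\frac{h(t)}{t-t^3}=\frac{4-N}4\,t-\frac N4\,\frac t{t^2-1}
\]
is strictly increasing on $(0,1)$ and on $(1,\infty)$. If $t=w(r)\in(1,w(0))$, then $\psi(t)$ is a weighted mean of $\varphi(w(s))$ over $s<r$, so $\psi(t)>\varphi(t)$. If $t<1$, it is a weighted mean over $s>r$, so $\psi(t)<\varphi(t)$. The right side of \eqref{psi} equals $(t^3-t)(\psi-\varphi)$ for $t\neq1$ and $N/4$ for $t=1$. Hence $\psi'>0$ on $(0,w(0))$. Since $\cP[z]=\psi'(z)(Q(z)-|\nabla z|^2)$ for positive solutions, Lemma~\ref{gradient} completes the proof.
\end{proof}

\section{The first approximation}\label{approx}
Let $(u,v)$ be any positive decaying solution of \eqref{sys}. In this section $(z,\kappa,q)$ stands for $(u,1,\ve\mu_1v^2)$ or $(v,\gamma,\ve\mu_2u^2)$, so that
\[
-\Delta z+(\kappa^2+q)z=z^3 .
\]
We have $u,v\le C$ for small $\ve$. Otherwise, rescaling at a maximum point along a sequence $\ve\to0$ would give a bounded positive solution of $-\Delta U=U^3$ in $\R^N$. There is none, by \cite{GS81} if $N=3$ and by superharmonicity if $N=2$. Hence $q\lesssim\ve$, and $|\nabla z|\lesssim z$ by Harnack's inequality. As $\ve\to0$, translates of $z$ subconverge in $C^2_{loc}$ to bounded nonnegative solutions of $-\Delta z+\kappa^2z=z^3$.

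Fix $D_*>2$ larger than the diameter of $\{w\ge\frac12\}$. A family of \emph{centres} of $z$ is a maximal subset $Y=\{y_a\}$ of $\{z\ge\kappa/2\}$ with mutual distances at least $D_*$. It is finite, and it is nonempty because $\max z\ge\kappa$. Write
\[
r_{ab}=|y_a-y_b|,\qquad e_{ab}=\frac{y_a-y_b}{r_{ab}},\qquad K^a(x)=K_\kappa(|x-y_a|).
\]
Let $\Omega_a$ be the closed Voronoi cell of $y_a$, and let $\Gamma_{ab}=\Omega_a\cap\Omega_b$. The outer normal of $\Omega_a$ on $\Gamma_{ab}$ is $-e_{ab}$.

On $\{z<\kappa/2\}$ we have $\Delta z\ge\frac34\kappa^2z$. Comparison with $\sum_ae^{-0.8\kappa|x-y_a|}$ gives
\begin{equation}\label{decay}
z\lesssim e^{-0.7\kappa\dist(x,Y)} .
\end{equation}
Thus $f_a=z^3\mathbf 1_{\Omega_a}$ satisfies $f_a\lesssim e^{-2\kappa|x-y_a|}$, and $f_a\gtrsim1$ on $B_1(y_a)$. Let $G$ be the Green function of $-\Delta+\kappa^2$, and put
\[
U_a=G*f_a,\qquad z_a=(-\Delta+\kappa^2+q)^{-1}f_a,\qquad U=\sum_aU_a .
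\]
Then $z=\sum_az_a$. At infinity $G\sim K_\kappa$ and $\nabla G=-\kappa G(\hat x+o(1))$. Together with the maximum principle and interior estimates, this gives
\begin{equation}\label{pieces}
0<z_a\le U_a\sim K^a,\qquad|\nabla z_a|+|\nabla U_a|\lesssim K^a,\qquad z\le U\lesssim e^{-0.9\kappa\dist(x,Y)} .
\end{equation}
Define
\[
\bF_{ab}=-\int f_a\nabla U_b-\frac{e_{ab}}4\int_{\Gamma_{ab}}z^4\quad(a\ne b),\qquad\bR_{ab}=\int q\,z_b\nabla U_a .
\]
Then $\bF_{ab}=-\bF_{ba}$. By \eqref{decay}, the integral over $\Gamma_{ab}$ is $O(e^{-1.3\kappa r_{ab}})$. Hence
\begin{equation}\label{force}
|\bF_{ab}|\lesssim K_\kappa(r_{ab}),\qquad\bF_{ab}=\tau_{ab}(e_{ab}+o(1))\ \text{ as }r_{ab}\to\infty,\quad\text{with }\tau_{ab}\sim K_\kappa(r_{ab}).
\end{equation}

\begin{lemma}\label{balance}
We have
\[
\sum_{b\ne a}\bF_{ab}=\sum_b\bR_{ab},\qquad\bR_{ab}+\bR_{ba}=\int q\nabla(z_az_b).
\]
\end{lemma}
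\begin{proof}
Since $z_b=U_b-G*(qz_b)$, we have $\int f_a\nabla z_b=\int f_a\nabla U_b+\bR_{ab}$. Sum over $b$, and use $\int f_a\nabla U_a=0$ and
\[
\int f_a\nabla z=-\frac14\sum_{b\ne a}e_{ab}\int_{\Gamma_{ab}}z^4 .
\]
This is the first identity. The second follows because $\int(f_a\nabla U_b+f_b\nabla U_a)=0$, while $\int(f_a\nabla z_b+f_b\nabla z_a)=\int q\nabla(z_az_b)$.
\end{proof}

Put $t_{ab}=(y_a-y_b)\cdot\bF_{ab}$ and $t_{aa}=0$. By \eqref{force} we can fix $D_0$ such that $t_{ab}\gtrsim g_\kappa(r_{ab})$ whenever $r_{ab}\ge D_0$. For close centres we have no information on the sign of a single $t_{ab}$, but their sum is positive.

\begin{proposition}\label{short}
There is $R>D_0$ such that, for small $\ve$,
\[
\sum_{a<b,\ r_{ab}\le R}t_{ab}\ \gtrsim\sum_{a<b,\ r_{ab}\le R}g_\kappa(r_{ab}).
\]
Consequently, for every set $\mathcal E$ of pairs containing all pairs with $r_{ab}\le R$, we have $\sum_{\mathcal E}t_{ab}\gtrsim\sum_{\mathcal E}g_\kappa(r_{ab})$.
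\end{proposition}
\begin{proof}
By scaling we may assume $\kappa=1$.

\emph{Step 1: an identity on each cell.} Let
\[
M_{ab}=\int f_a\Big((x-y_a)\cdot\nabla U_b+\frac{N-2}2U_b\Big).
\]
Polarizing the identity $\int(-\Delta\phi+\phi)(x\cdot\nabla\phi+\frac{N-2}2\phi)=-\int\phi^2$ gives
\[
t_{ab}=M_{ab}+M_{ba}+2\int U_aU_b-\frac{r_{ab}}4\int_{\Gamma_{ab}}z^4,
\]
where the last term is absent if $a=b$. We have $\|U-z\|_{C^1}\lesssim\ve$, and $(x-y_a)\cdot(-e_{ab})=r_{ab}/2$ on $\Gamma_{ab}$. Therefore
\[
\sum_bM_{ab}=\frac{N-4}4\int_{\Omega_a}z^4+\sum_{b\neq a}\frac{r_{ab}}8\int_{\Gamma_{ab}}z^4+O(\ve).
\]
Moreover,
\[
\int U_aU=\int_{\Omega_a}z^2+\sum_b\Big(\int_{\Omega_b}U_aU-\int_{\Omega_a}U_bU\Big)+O(\ve),
\]
and $h(z)=\cP[z]+\operatorname{div}(\psi(z)\nabla z)+O(\ve z^2)$. Combining these,
\begin{equation}\label{cell}
\frac12\sum_bt_{ab}=\int_{\Omega_a}\cP[z]+\sum_{b\ne a}J_{ab}+O(\ve),
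\end{equation}
where
\[
J_{ab}=\frac{M_{ba}-M_{ab}}2+\int_{\Omega_b}U_aU-\int_{\Omega_a}U_bU-\int_{\Gamma_{ab}}\psi(z)\nabla z\cdot e_{ab}.
\]
Note that $J_{ab}=-J_{ba}$, and that $|J_{ab}|\lesssim e^{-0.85r_{ab}}$ by \eqref{pieces}.

\emph{Step 2: the sign of the density.} By compactness and Lemma~\ref{density}, $\cP[z]\ge-o(1)$ uniformly in $\R^N$. Also $|\cP[z]|\lesssim z^2$. Hence the negative part of $\cP[z]$ has integral $o(1)$ over every cell. Let $\mathcal D$ be the set of centres having another centre at distance less than $D_0$, and let $n=\#\mathcal D$. If $y_a\in\mathcal D$, then every limit of $z(\cdot+y_a)$ is at least $\frac12$ at two points at distance at least $D_*$. It is therefore neither $0$ nor a translate of $w$. By Lemma~\ref{density} and compactness, there is $c_1>0$ such that $\int_{\Omega_a}\cP[z]\ge c_1$ for $y_a\in\mathcal D$ and small $\ve$.

\emph{Step 3: summation.} Let $T$ and $S$ be the left and right sums in the statement. Here constants do not depend on $R$. Clearly
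\begin{equation}\label{T1}
T\ge cS-Cn,
\end{equation}
so we may assume $n\ge1$. Put $\zeta_a=(1-\dist(y_a,\mathcal D)/R)_+$. At most $CR^Nn$ of these numbers are nonzero. If $r_{ab}<D_0$, then $\zeta_a=\zeta_b=1$, and otherwise $t_{ab}\ge0$. Hence, by \eqref{cell} and Step 2,
\begin{align*}
T&\ge\frac12\sum_a\zeta_a\sum_bt_{ab}-CR^Ne^{-R/2}n\\
&\ge c_1n+\sum_{a<b}(\zeta_a-\zeta_b)J_{ab}-CR^N\big(e^{-R/2}+o(1)\big)n .
\end{align*}
We have $|(\zeta_a-\zeta_b)J_{ab}|\lesssim R^{-1}e^{-0.8r_{ab}}$. If $r_{ab}\le4.5\log R$, this is $O(R^{-0.1}g_1(r_{ab}))$. The other pairs contribute $O(R^{N-4.5}n)$ in total. So for large $R$ and then small $\ve$,
\[
T\ge\tfrac12c_1n-CR^{-0.1}S .
\]
Add a fixed multiple of this inequality to \eqref{T1} to remove $n$. For large $R$ we obtain $T\gtrsim S$.
\end{proof}

We also need an estimate for interactions through a third spike. For a set $Y$ with mutual distances at least $1$, put
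\[
\Theta_Y(x)=\sum_{y\in Y}e^{-|x-y|/2}\lesssim1,\qquad m(Y)=\sup_{\xi\in\R^N}\sum_{y\in Y}(1+|y-\xi|)^{-1/2}.
\]
We call $Y$ \emph{lacunary} about $x_0$ if $|y-y'|\ge\sigma(1+|y-x_0|)$ for all distinct $y,y'\in Y$, with a fixed $\sigma>0$.

\begin{lemma}\label{three}
If $Y$ is lacunary, then $m(Y)\le C(\sigma)$. For any $Y$ as above and any $p,p'\in\R^N$, with $r=|p-p'|$,
\begin{multline*}
\int(1+|x-p|+|x-p'|)K_\kappa(|x-p|)K_\kappa(|x-p'|)\Theta_Y(x)\,dx\\
\lesssim g_\kappa(r)\big(1+m(Y\cap B_{4r}(p))\big).
\end{multline*}
\end{lemma}
\begin{proof}
A lacunary set has boundedly many points in each dyadic annulus about $x_0$. Let $D=|\xi-x_0|$. The points with $|y-x_0|\le D/2$ contribute $O((1+D)^{-1/2}\log(2+D))$ to the sum. Boundedly many points have $D/2<|y-x_0|\le2D$, and the rest contribute a geometric series.

For the second assertion let $E=|x-p|+|x-p'|-r\ge0$. One of the two distances is at least $r/2$, so the integrand is at most
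\[
Cg_\kappa(r)e^{-E/2}\big[(1+|x-p|)^{-1/2}+(1+|x-p'|)^{-1/2}\big]\Theta_Y(x).
\]
The terms of $\Theta_Y$ with $y\in B_{4r}(p)$ give $Cg_\kappa(r)m(Y\cap B_{4r}(p))$. For the other $y$, the inequality $E\ge|x-p|-r$ gives
\[
\tfrac12E+\tfrac12|x-y|\ge\tfrac3{16}|y-p|+\tfrac14|x-y|,
\]
so they contribute $O(g_\kappa(r))$.
\end{proof}

\section{Estimates of the number of spikes}
From now on $x_i$ are centres of $u$ and $y_a$ are centres of $v$. The indices $i,j$ refer to $u$ and the indices $a,b$ to $v$; in particular $u=\sum u_i$ and $v=\sum v_a$ are the decompositions of Section~\ref{approx}. Put $\Lambda=\frac12|\log\ve|$.

\begin{proposition}\label{one}
For small $\ve$ and any choice of centres, $u$ has exactly one centre $x_1$, and
\begin{equation}\label{sep}
\gamma|y_a-y_b|\ge2|y_a-x_1|+\Lambda\qquad\text{for all }a\ne b .
\end{equation}
\end{proposition}
\begin{proof}
Let $L_i$ be the distance from $x_i$ to the other centres of $u$, and $\ell_a$ the distance from $y_a$ to the other centres of $v$; the distance to the empty set is $\infty$. Let $x_{i(a)}$ be a centre of $u$ nearest to $y_a$, and let $\rho_a=|y_a-x_{i(a)}|$. We call $a$ \emph{bound} if
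\begin{equation}\label{bound}
\gamma\ell_a\ge2\rho_a+\Lambda\qquad\text{and}\qquad\rho_a<\tfrac12L_{i(a)},
\end{equation}
and \emph{free} otherwise. Define
\[
X_i=x_i,\qquad X_a=x_{i(a)}\ \text{ if $a$ is bound},\qquad X_a=y_a\ \text{ if $a$ is free}.
\]
A pair $a\ne b$ is \emph{active} unless $a$ and $b$ are both bound and $i(a)=i(b)$. Every pair $i\ne j$ is active. Put
\[
\cG=\sum_{i<j}g_1(r_{ij})+\sum_{a<b\ \text{active}}g_\gamma(r_{ab}).
\]
The proposition follows if $\cG=0$. Note that
\begin{equation}\label{budget}
\sum_ie^{-L_i}+\sum_{a\ \text{free}}e^{-\gamma\ell_a}\le2\cG .
\end{equation}
We estimate from both sides the quantity
\[
\mathcal V=\frac1{\mu_1}\sum_{i<j}(X_i-X_j)\cdot\bF_{ij}+\frac1{\mu_2}\sum_{a<b}(X_a-X_b)\cdot\bF_{ab}.
\]

\emph{Step 1: $\mathcal V\gtrsim\cG$.} Inactive pairs contribute nothing to $\mathcal V$. A bound centre has $\ell_a\ge\Lambda/\gamma>R$. So Proposition~\ref{short} applies to the set of all pairs $i<j$, and to the set of all pairs of free centres. It remains to treat an active pair in which $a$ is bound. Write $r=r_{ab}\ge\Lambda/\gamma$ and $i=i(a)$. By \eqref{bound}, $2\rho_a\le\gamma r$, and likewise for $b$ if it is bound. Hence $|X_a-X_b|\le(1+\gamma)r$. By \eqref{force}, the pair contributes at least $c\,g_\gamma(r)$ provided
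\begin{equation}\label{trans}
(X_a-X_b)\cdot(y_a-y_b)\ge r^2/4 .
\end{equation}

Suppose that $b$ is bound, so that $j=i(b)\ne i$. The vector $\xi=(y_a-x_i)-(y_b-x_j)$ satisfies $|\xi|\le\rho_a+\rho_b<|x_i-x_j|$. The left side of \eqref{trans} is $\frac12(r^2+|x_i-x_j|^2-|\xi|^2)$, so \eqref{trans} holds.

Suppose that $b$ is free. The left side of \eqref{trans} is now $\frac12(r^2+|y_b-x_i|^2-\rho_a^2)$. If \eqref{trans} fails, then $\rho_a^2-|y_b-x_i|^2>r^2/2$. In particular $|y_b-x_i|<\rho_a<L_i/2$, so $i(b)=i$. As $b$ is free, it must violate the first condition in \eqref{bound}. Hence
\[
\gamma(r-\ell_b)>2(\rho_a-\rho_b)\ge\frac{r^2}{2\rho_a}\ge\frac r\gamma .
\]
For fixed $b$, the sum of $g_\gamma(r_{ab})$ over these exceptional pairs is therefore at most
\[
e^{-\gamma\ell_b}\sum_{a:\ r_{ab}\ge\Lambda/\gamma}(1+r_{ab})e^{-r_{ab}/\gamma}=o(1)e^{-\gamma\ell_b}.
\]
By \eqref{budget}, exceptional pairs contribute only $o(1)\cG$ to both $\cG$ and $\mathcal V$. This proves Step 1.

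\emph{Step 2: a formula for $\mathcal V$.} By Lemma~\ref{balance},
\[
\sum_{a<b}(X_a-X_b)\cdot\bF_{ab}=\sum_{a,b}\Big[\frac{X_a+X_b}4\cdot\int q\nabla(v_av_b)+\frac{X_a-X_b}2\cdot\bR_{ab}\Big],
\]
and similarly for $u$. Insert $q=\ve\mu_2\sum u_iu_j$ here and $q=\ve\mu_1\sum v_av_b$ there. After an integration by parts, the first terms contribute
\[
\frac\ve4\sum_{i,j,a,b}(X_i+X_j-X_a-X_b)\cdot\int v_av_b\nabla(u_iu_j)
\]
to $\mathcal V$. By \eqref{pieces},
\begin{equation}\label{four}
|\mathcal V|\lesssim\ve\sum_{i,j,a,b}D_{ijab}\int K^iK^jK^aK^b,\qquad D_{ijab}=\operatorname{diam}\{X_i,X_j,X_a,X_b\}.
\end{equation}

\emph{Step 3: terms of \eqref{four} containing an active pair.} Since $|X_a-y_a|\le|y_a-x_i|$ for every $i$, we have for all $x$
\[
D_{ijab}\lesssim|x-x_i|+|x-x_j|+|x-y_a|+|x-y_b| .
\]
Fix an active pair $p,p'$ of one species, with $r=|p-p'|$, and let $Y$ be the set of centres of the other species. Summing over the other two indices and using Lemma~\ref{three}, we get at most
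\[
Cg_\kappa(r)\big(1+m(Y\cap B_{4r}(p))\big).
\]
Suppose that $Y\cap B_{4r}(p)$ contains no active pair of length at most $r/(2\gamma)$. Then it is covered by boundedly many sets, each of which is a single point or consists of centres bound to one $x_i$. The latter sets are lacunary by \eqref{bound}. So $m\lesssim1$, and such pairs $p,p'$ contribute $O(\cG)$ in total.

Otherwise we use $m\lesssim r^N$, and assign $p,p'$ to an active pair of length $r'\le r/(2\gamma)$ in $B_{4r}(p)$. A given pair receives $O(n^{2N})$ pairs with $n\le r<n+1$. Their total contribution is at most
\[
C\sum_{n\ge2\gamma r'-1}n^{3N+1}e^{-n}\lesssim e^{-\gamma r'} .
\]
Summing over the receiving pairs gives $O(\cG)$ again.

\emph{Step 4: the other terms of \eqref{four}.} Here $i=j$ and $X_a=X_b$. Put $r_{ia}=|x_i-y_a|$. Then $D_{iiab}=|X_a-x_i|\le2r_{ia}$, and this vanishes if $a$ is bound and $i=i(a)$. By symmetry we may integrate only where $|x-y_a|\le|x-y_b|$. There
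\[
K^aK^b\le e^{-(\gamma+1)|x-y_a|}e^{-(\gamma-1)|x-y_b|}.
\]
Sum over $b$ and integrate, using $\gamma+1>2$ and $rK_1(r)^2\le e^{-2r}$. These terms add up to at most $C\sum e^{-2r_{ia}}$, where the pairs with $a$ bound and $i=i(a)$ are omitted. We split this sum into three parts.

If $r_{ia}<L_i/2$, then $i=i(a)$ and $a$ violates the first condition in \eqref{bound}. Hence $a$ is free and $e^{-2r_{ia}}\le\ve^{-1/2}e^{-\gamma\ell_a}$.

If $r_{ia}\ge0.8L_i$, the sum over $a$ is $O(e^{-L_i})$.

If $L_i/2\le r_{ia}<0.8L_i$, then $\rho_a\ge0.2L_i$. For given $i$, boundedly many such $a$ have $\gamma\ell_a\ge0.4L_i$, and each contributes at most $e^{-L_i}$. Any other such $a$ has $\gamma\ell_a<2\rho_a$ and $\gamma\ell_a<r_{ia}$. It is therefore free, and the sum over these $i$ is $O(e^{-\gamma\ell_a})$.

By \eqref{budget}, the whole sum is $O(\ve^{-1/2}\cG)$.

Altogether $\cG\lesssim\mathcal V\lesssim\sqrt\ve\,\cG$. Since $\cG$ is finite, it vanishes for small $\ve$.
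\end{proof}

By \eqref{sep} and \eqref{decay}, the limits of $u(\cdot+x_1)$ and $v(\cdot+y_a)$ decay at infinity. They are thus translates of $w$ and $w_\gamma$. At a local maximum $z\ge\kappa$. So $u$ has exactly one spike, and $v$ has exactly one spike near each $y_a$ and no others. The spikes, or any points within $o(1)$ of them, are again a family of centres. For this choice, with $k$ the number of spikes of $v$,
\begin{equation}\label{profile}
\begin{gathered}
\|u-w(\cdot-x_1)\|_\infty+\Big\|v-\sum_aw_\gamma(\cdot-y_a)\Big\|_\infty=o(1),\\
\|u\|_{H^1}^2+\|v\|_{H^1}^2\sim k .
\end{gathered}
\end{equation}

\begin{corollary}\label{count}
If $\gamma\le2$, then $k\le k_N(\gamma)$.
\end{corollary}
\begin{proof}
Let $x_1=0$ and $k\ge2$. By \eqref{sep} and the triangle inequality,
\begin{equation}\label{far}
|y_b|\ge r_{ab}-|y_a|\ge\Lambda/\gamma\qquad\text{for every }b .
\end{equation}
Let $|y_b|\le|y_a|$. The convex function $t\mapsto|\hat y_a-t\hat y_b|$ equals $1$ at $t=0$. By \eqref{sep}, it exceeds $2/\gamma\ge1$ at $t=|y_b|/|y_a|\leq1$. Hence $|\hat y_a-\hat y_b|>2/\gamma$.
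\end{proof}

\section{Linear theory and the nonlinear problem}
Fix $\sigma>0$; constants may now depend on it. A finite nonempty set $Y=\{y_a\}$ is \emph{admissible} if
\[
|y_a-y_b|\ge\sigma(|y_a|+|\log\ve|)\qquad\text{for all }a\ne b .
\]
Let $\eta\ge0$ be a nonzero smooth radial function supported in $B_1$, and put $\bZ_\kappa=\eta\nabla w_\kappa$. Let $C_0$ be the space of continuous functions vanishing at infinity, and $\mathbb X=\{\chi\in C_0:\Delta\chi\in C_0\}$ with the graph norm.

\begin{lemma}\label{linear}
Let $Y$ be admissible, $\kappa\in\{1,\gamma\}$ and $W=\sum_aw_\kappa(\cdot-y_a)$. For small $\ve$ and every $H\in C_0$, the problem
\[
-\Delta\chi+\kappa^2\chi-3W^2\chi=H+\sum_a\bmm_a\cdot\bZ_\kappa(\cdot-y_a),\qquad\int\chi\,\bZ_\kappa(\cdot-y_a)=0\ \text{ for all }a,
\]
has a unique solution $\chi\in\mathbb X$, $\bmm_a\in\R^N$, and $\|\chi\|_{\mathbb X}+\max_a|\bmm_a|\lesssim\|H\|_\infty$.
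\end{lemma}
\begin{proof}
The problem is Fredholm of index zero, so it suffices to prove the estimate. Suppose that $\|\chi\|_\infty+\max|\bmm_a|=1$ and $\|H\|_\infty\to0$ along a sequence $\ve\to0$. Around any sequence of centres we get a bounded limit with
\[
(-\Delta+\kappa^2-3w_\kappa^2)\chi=\bmm\cdot\bZ_\kappa,\qquad\int\chi\bZ_\kappa=0 .
\]
Testing with $\nabla w_\kappa$ gives $\bmm=0$, and then $\chi=0$ by nondegeneracy. Hence $\max|\bmm_a|\to0$, and $\chi\to0$ uniformly within any fixed distance of $Y$. Far from $Y$ we have $3W^2\le\kappa^2/2$, so the maximum principle gives $\|\chi\|_\infty\to0$. This is a contradiction.
\end{proof}

We look for $u=w+\phi$ and $v=\sum_aw_\gamma(\cdot-y_a)+\chi$, with $\phi,\chi\in\mathbb X$, such that
\begin{equation}\label{proj}
\left\{\begin{aligned}
&-\Delta u+u+\ve\mu_1v^2u=u^3+\bmm_0\cdot\bZ_1,\\
&-\Delta v+\gamma^2v+\ve\mu_2u^2v=v^3+\sum_a\bmm_a\cdot\bZ_\gamma(\cdot-y_a),\\
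&\int\phi\,\bZ_1=0,\qquad\int\chi\,\bZ_\gamma(\cdot-y_a)=0\ \text{ for all }a .
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{nonlinear}
There is $\delta_0>0$ such that, for small $\ve$ and every admissible $Y$, \eqref{proj} has a unique solution with $\|\phi\|_\infty+\|\chi\|_\infty\le\delta_0$. The norms of $\phi,\chi$ in $\mathbb X$ and all multipliers are $O(\ve^c)$, and $u,v>0$. The solution is equivariant under $O(N)$ and smooth in $Y$. If $\#Y$ is bounded, its derivatives of each order in $Y$ are bounded uniformly in $\ve$.
\end{lemma}
\begin{proof}
The coupling terms have size and Lipschitz constant $O(\ve)$ in $C_0$, and
\[
\Big\|\Big(\sum_aw_\gamma(\cdot-y_a)\Big)^3-\sum_aw_\gamma^3(\cdot-y_a)\Big\|_\infty\lesssim\ve^c .
\]
The remaining terms are quadratic or cubic in $(\phi,\chi)$. Lemma~\ref{linear} and the contraction principle give existence, uniqueness and the estimate. Equivariance follows from uniqueness. The statements on derivatives follow from the implicit function theorem, since the translates of $w_\kappa$ and $\bZ_\kappa$ have bounded derivatives of all orders. Each component is positive on balls of a large fixed radius about its centres. Outside them it is small and solves a homogeneous linear equation which obeys the maximum principle. So it is positive everywhere.
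\end{proof}

\section{The reduced problem}
For the solution of \eqref{proj} put
\[
\bN_a(Y)=\int\big(\bmm_a\cdot\bZ_\gamma(x-y_a)\big)\nabla v\,dx .
\]
Since $v$ is $C^1$-close to $w_\gamma(\cdot-y_a)$ on $B_1(y_a)$, we have $\bN_a=0$ if and only if $\bmm_a=0$. If $Y$ is invariant under a subgroup of $O(N)$ which fixes no nonzero vector, then $\bmm_0=0$ by equivariance. Define $\Phi$ and $\Psi$ by
\[
\Phi(|y|)\hat y=-\tfrac{\mu_2}2\nabla(w^2*w_\gamma^2)(y),\qquad\Psi(|y|)\hat y=-\nabla(w_\gamma^3*w_\gamma)(y).
\]
The convolved functions are radial and strictly decreasing. Hence $\Phi,\Psi>0$ on $(0,\infty)$, and $\Phi'(0)=\frac{\mu_2}{2N}\int\nabla w^2\cdot\nabla w_\gamma^2>0$. Since $\gamma>1$, dominated convergence gives, at infinity,
\begin{equation}\label{asy}
\Phi\sim K_1^2,\qquad\Phi'/\Phi\to-2,\qquad\Psi\sim K_\gamma,\qquad\Psi'/\Psi\to-\gamma .
\end{equation}

\begin{lemma}\label{expand}
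For admissible $Y$, with $\rho_a=|y_a|$,
\begin{equation}\label{N}
\bN_a=\ve\Phi(\rho_a)\hat y_a-\sum_{b\ne a}\Psi(r_{ab})e_{ab}+O(\ve^c)\Big(\ve K_1(\rho_a)^2+\sum_{b\ne a}K_\gamma(r_{ab})\Big).
\end{equation}
\end{lemma}
\begin{proof}
Use the decomposition of Section~\ref{approx} with centres $\{0\}$ and $Y$, adding to each $f_a$ the corresponding multiplier term. Then \eqref{decay} and \eqref{pieces} still hold, and the proof of Lemma~\ref{balance} gives
\[
\bN_a=\sum_b\bR_{ab}-\sum_{b\ne a}\bF_{ab}.
\]
For either species, $f_a-w_\kappa^3(\cdot-y_a)$ is both $O(\ve^c)$ and $O(e^{-2\kappa|x-y_a|})$. So it is $O(\ve^{c}e^{-3\kappa|x-y_a|/2})$ with a smaller $c$. Hence $U_a-w_\kappa(\cdot-y_a)$ and its gradient are $O(\ve^cK^a)$.

Both sets of centres are lacunary, and $q\lesssim\ve\Theta_{Y'}$, where $Y'$ is the set of centres of the other species. Also $G+|\nabla G|$ is integrable near $0$ and is $O(K_\kappa)$ away from $0$. Lemma~\ref{three} therefore gives
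\begin{equation}\label{born}
\begin{gathered}
(G+|\nabla G|)*(|q|K^a)\lesssim\ve K^a,\\
|\bR_{ab}|\lesssim\ve K_\gamma(r_{ab})\quad\text{for centres $a\ne b$ of $v$}.
\end{gathered}
\end{equation}
So $z_a-w_\kappa(\cdot-y_a)$ and its gradient are $O(\ve^cK^a)$ as well. Inserting these expansions, we find
\begin{align*}
\bF_{ab}&=\Psi(r_{ab})e_{ab}+O(\ve^cK_\gamma(r_{ab})),\\
\bR_{aa}&=-\ve\mu_2\int v_a^2\,u\nabla u=\ve\Phi(\rho_a)\hat y_a+O(\ve^{1+c}K_1(\rho_a)^2).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{chain}
Let $\gamma>2$. There is $\ve_0>0$ such that, for $0<\ve<\ve_0$ and every $k\ge2$, \eqref{sys} has a positive decaying solution in which $v$ has exactly $k$ spikes, all on one line.
\end{proposition}
\begin{proof}
Let $n=\lfloor k/2\rfloor$ and $\theta_0=\min\{1,(\gamma-2)/2\}$. Put $\rho_0=0$ if $k$ is odd and $\rho_0=-\rho_1$ if $k$ is even. For $\theta\in[-\theta_0,\theta_0]^n$, define $0<\rho_1<\dots<\rho_n$ recursively by
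\[
\gamma\ell_m=(2+\theta_m)\rho_m+|\log\ve|,\qquad\ell_m=\rho_m-\rho_{m-1}.
\]
This is possible because $\gamma>2+\theta_0$. Let $Y=\{\pm\rho_me_1:0\le m\le n\}$. It has $k$ points and is admissible with $\sigma=1/\gamma$. Moreover $\ell_m\sim\rho_m\gtrsim|\log\ve|$.

By the coordinate reflections, $\bmm_0=0$, the multiplier of $v$ at the origin vanishes if $k$ is odd, and all $\bN_a$ are parallel to $e_1$. It remains to solve $N_m(\theta)=0$ for $1\le m\le n$, where $N_m$ is the first component of $\bN_a$ at $y_a=\rho_me_1$. By \eqref{N},
\[
N_m=(1+o(1))\ve\Phi(\rho_m)-(1+o(1))\Psi(\ell_m)+(1+o(1))\Psi(\ell_{m+1}),
\]
uniformly in $m,n,\theta$, where the last term is absent if $m=n$. By \eqref{asy},
\[
\frac{\Psi(\ell_m)}{\ve\Phi(\rho_m)}\sim\rho_m^{\frac{N-1}2}e^{-\theta_m\rho_m}.
\]
If $\theta_m=\theta_0$, the first term dominates the second, so $N_m>0$. If $\theta_m=-\theta_0$, the second term dominates the first. It also dominates the third, because then
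\[
\gamma(\ell_{m+1}-\ell_m)\ge(2-\theta_0)(\rho_{m+1}-\rho_m)\gtrsim|\log\ve| .
\]
So $N_m<0$. The Poincar\'e--Miranda theorem gives a common zero of $N_1,\dots,N_n$. The resulting $v$ is $C^2$-close to $w_\gamma(\cdot-y_a)$ near each $y_a$ and small elsewhere. So it has exactly $k$ spikes, and by symmetry they lie on the $x_1$-axis.
\end{proof}

The next result contains the polygons of \cite{LW06}. We include the short proof.

\begin{proposition}\label{regular}
For small $\ve$, \eqref{sys} has a radial positive decaying solution. Let $\Sigma$ be the vertex set of a regular $k$-gon $(N=2)$ or icosahedron $(N=3)$ inscribed in the unit sphere, with edge length $\delta>2/\gamma$. Then \eqref{proj} has a solution with vanishing multipliers and $Y=\rho\Sigma$, for some $\rho\sim|\log\ve|$.
\end{proposition}
\begin{proof}
For the radial solution take $Y=\{0\}$. For $Y=\rho\Sigma$, symmetry gives $\bmm_0=0$, and $\bN_a$ is a multiple of $\hat y_a$ independent of $a$. Define $\nu>0$ by $\sum_be_{ab}=\nu\hat y_a$, where $b$ runs over the vertices adjacent to $a$. Let $\gamma\delta\rho=(2+\theta)\rho+|\log\ve|$ with $|\theta|\le\frac12(\gamma\delta-2)$. By \eqref{N},
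\[
\bN_a\cdot\hat y_a=(1+o(1))\ve\Phi(\rho)-(\nu+o(1))\Psi(\delta\rho).
\]
This has opposite signs at the two extreme values of $\theta$.
\end{proof}

For the icosahedron, $\delta>2/\gamma$ means $\gamma^2>\frac{5+\sqrt5}2$.

\begin{proposition}\label{unique}
Let $N=2$ and $\gamma\le2$. For small $\ve$, every positive decaying solution of \eqref{sys} is, up to a rigid motion, the radial solution or one of the polygonal solutions of Proposition~\ref{regular}, and there is only one for each $k$.
\end{proposition}
\begin{proof}
It suffices to consider a sequence of solutions with $\ve\to0$ and $k\le k_2(\gamma)$ fixed; we pass to subsequences freely. By \eqref{profile} and the inverse function theorem, we may move the centres by $o(1)$ so that the orthogonality conditions in \eqref{proj} hold. Translate $x_1$ to $0$. By \eqref{sep}, $Y$ is admissible. By Lemma~\ref{nonlinear}, the solution is determined by $Y$, and $\bN(Y)=0$.

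\emph{Step 1: differentiating \eqref{N}.} Suppose that, on a unit ball of configurations, the error $E$ in \eqref{N} is $O(\ve^c\tau)$ for some number $\tau\in[\ve^C,1]$. By Lemma~\ref{nonlinear}, $\|E\|_{C^l}\le C_l$ for every $l$. The interpolation inequality
\[
\|E\|_{C^1}\lesssim\|E\|_{C^0}^{1-1/l}\|E\|_{C^l}^{1/l},
\]
with $l$ large, gives $\|E\|_{C^1}\lesssim\ve^{c/2}\tau$.

\emph{Step 2: the case $k=1$.} By \eqref{N}, $\Phi(\rho_1)\lesssim\ve^cK_1(\rho_1)^2$, so $y_1\to0$. By Step 1 with $\tau=\ve$, the map $\ve^{-1}\bN_1$ is $C^1$-close to $\Phi(|y|)\hat y$. It is injective near $0$ because $\Phi'(0)>0$. Hence $y_1=0$, and the solution is the radial one.

\emph{Step 3: the limiting shape for $k\ge2$.} By \eqref{far}, $\rho_a\gtrsim|\log\ve|$ for all $a$. By \eqref{N}, $\ve K_1(\rho_a)^2\lesssim K_\gamma(\ell_a)$, where $\ell_a$ is again the distance to the other points of $Y$. Together with \eqref{sep} this gives $\ell_a\sim\rho_a$. Since $r_{ab}>\rho_b$,
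\[
e_{ab}\cdot\hat y_a=\frac{r_{ab}^2+\rho_a^2-\rho_b^2}{2r_{ab}\rho_a}\ge\frac{\rho_a}{2r_{ab}} .
\]
So the radial component of \eqref{N} gives the reverse bound $K_\gamma(\ell_a)\lesssim\ve K_1(\rho_a)^2$. Hence
\begin{equation}\label{law}
\gamma\ell_a=2\rho_a+\tfrac12\log\rho_a+|\log\ve|+O(1).
\end{equation}
Let $\rho=\min\rho_a$, $\ell=\min\ell_a$ and $\delta=\lim\ell/\rho$. Let $S$ be the set of $a$ for which $\rho_a-\rho$ stays bounded. By \eqref{law}, these are exactly the $a$ for which $\ell_a-\ell$ stays bounded. For $a\in S$, only those $b$ with $r_{ab}-\ell$ bounded contribute to \eqref{N} at leading order, and they belong to $S$.

The points $\omega_a=\lim\hat y_a$, $a\in S$, therefore have minimal distance $\delta$, and each $\omega_a$ is a positive combination of vectors $\omega_a-\omega_b$ of length $\delta$ with $b\in S$. So either $\delta=2$, or each point has two neighbours at distance $\delta$. In both cases the points form a regular $m$-gon, and $\delta=2\sin(\pi/m)$.

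If some $b$ were not in $S$, its distance to the point of $S$ closest in direction would give
\[
\ell_b\le\rho_b-\rho+\Big(2\sin\frac\pi{2m}+o(1)\Big)\rho .
\]
But \eqref{law} and $\gamma\le2$ give $\ell_b\ge\rho_b-\rho+(2\sin\frac\pi m+o(1))\rho$. Hence $m=k$. As $k\le k_2(\gamma)$, we have $\gamma\delta>2$, and \eqref{law} gives $\rho\sim|\log\ve|$.

\emph{Step 4: location up to $o(1)$.} Label the points counterclockwise, and rotate so that $y_1$ is on the positive $x_1$-axis. Let $Y^*$ be the $k$-gon of Proposition~\ref{regular}, normalized in the same way. If $k\ge3$, the tangential components of \eqref{N} show that all sides have length $\ell+o(1)$. For every $k\geq2$ the radial components then give
\[
\ve\Phi(\rho_a)=(\nu+o(1))\Psi(\ell),
\]
so $\rho_a=\rho+o(1)$. If $k=2$, \eqref{N} also gives $\hat y_1+\hat y_2=O(\ve^c)$. In all cases $Y$ is within $o(1)$ of a regular polygon whose radius satisfies $\ve\Phi(\rho)=(\nu+o(1))\Psi(\delta\rho)$. By \eqref{asy} and $\gamma\delta>2$, this determines $\rho$ up to $o(1)$. Hence $Y=Y^*+o(1)$.

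\emph{Step 5: injectivity.} Apply Step 1 with $\tau=\Psi(\ell)$. If $k=2$, the second component of $\bN_1$ is odd in the second coordinate of $y_2$. Near $Y^*$ its derivative in that coordinate is $(1+o(1))\tau/\ell+O(\ve^{c/2}\tau)\ne0$. So $y_2$ is on the $x_1$-axis.

Let $\mathcal H$ be the space of displacements $\xi=(\xi_a)$ with $\xi_1$ parallel to $e_1$, and also $\xi_2$ parallel to $e_1$ if $k=2$. Then $Y-Y^*\in\mathcal H$. By \eqref{asy}, $\tau^{-1}D\bN$ converges, uniformly on the segment from $Y^*$ to $Y$, to the linear map
\[
(\mathcal L\xi)_a=-2\nu(\omega_a\cdot\xi_a)\omega_a+\gamma\sum_{b\text{ adjacent to }a}s_{ab}\,e_{ab},\qquad s_{ab}=e_{ab}\cdot(\xi_a-\xi_b),
\]
where now $e_{ab}=(\omega_a-\omega_b)/\delta$. Suppose that $\mathcal L\xi=0$ with $\xi\in\mathcal H$. The tangential components show that $s_{ab}$ has the same value $s$ on all edges. The radial components give $\omega_a\cdot\xi_a=\gamma s/2$. Averaging the definition of $s_{ab}$ over the edges,
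\[
s=\frac\delta k\sum_a\omega_a\cdot\xi_a=\frac{\gamma\delta}2\,s .
\]
So $s=0$, and each $\xi_a$ is tangential. The conditions $s_{ab}=0$ and $\xi\in\mathcal H$ then give $\xi=0$. Thus $\mathcal L$ is injective on $\mathcal H$. Since $\bN(Y)=\bN(Y^*)=0$, we conclude that $Y=Y^*$ for small $\ve$.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm1}:} The first assertion follows from Proposition~\ref{one}. Part $(a)$ follows from Proposition~\ref{chain} and \eqref{profile}; a function with at least two isolated local maxima is not radial about any point. Part $(b)$ follows from Corollary~\ref{count} and \eqref{profile}. Part $(c)$ follows from Propositions~\ref{regular} and \ref{unique}.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm2}:} Put $\kappa_j=\sqrt{\lambda_j/\lambda_1}$ and $\gamma=\kappa_d>2$. The scaling used for \eqref{sys} turns \eqref{multi} into
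\[
-\Delta z^{(j)}+(\kappa_j^2+q_j)z^{(j)}=(z^{(j)})^3,\qquad q_j=-\ve\sum_{i\ne j}\frac{b_{i,j}}{\mu_i}(z^{(i)})^2 .
\]
Give the last species the centres $Y$ of Proposition~\ref{chain}, and give every other species the single centre $0$. Lemmas~\ref{linear} and \ref{nonlinear} apply without change, and all multipliers at the origin vanish by symmetry.

The functions $q_j$ may now change sign. However, \eqref{decay} and the first estimate in \eqref{born} do not use their sign. Summing the Neumann series for $z_a=U_a-G*(q_jz_a)$ gives $z_a=U_a+O(\ve K^a)$, together with its gradient, and this replaces the bound $z_a\le U_a$. Fix $1<\kappa'<\kappa_2$. A species $j$ with $1<j<d$ contributes $O(\ve e^{-2\kappa'\rho_a})$ to $\bR_{aa}$. For $y_a\ne0$ this is $O(\ve^{1+c}K_1(\rho_a)^2)$. So \eqref{N} holds at all $y_a\ne0$, with $\mu_2$ replaced by $-b_{1,d}/\mu_1>0$ in the definition of $\Phi$. The proof of Proposition~\ref{chain} now gives a solution for every $k\ge2$.\hfill$\Box$

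\end{document}
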